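\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\Cbu}{C^{\bullet}}
\newcommand{\Vbu}{V^{\bullet}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Ger}{{\bf e_2}}
\newcommand{\Hoger}{Ho({\bf e_2})}
\newcommand{\Bra}{{\bf Braces}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Om}{{\Omega}}
\newcommand{\Si}{{\Sigma}}
\newcommand{\pa}{{\partial}}
\newcommand{\mas}{m_{\rm ass}}
\newcommand{\mle}{m_{\rm Leib}}
\newcommand{\mja}{m_{\rm Jac}}

\newtheorem{pred}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}

\title{Two strict morphisms suffice for the formality
of the Hochschild complex of a regular algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

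\begin{document}

\maketitle

\begin{abstract}
By a theorem of Dolgushev, Tamarkin and Tsygan, the Hochschild
cochain complex of a regular commutative algebra in characteristic
zero is naturally formal as a homotopy Gerstenhaber algebra.
We give a short proof in which the chain of quasi-isomorphisms
consists of two strict morphisms. Their common source is a Tate
resolution of the algebra of polyvectors. Both morphisms are the
identity on functions and derivations and vanish on all other
generators. The construction needs no bar or cobar resolutions of
algebras, no homotopy morphisms and no formal geometry. It works for
every choice of formality of the operad of little disks, and it
applies to sheaves of polydifferential operators.
\end{abstract}

\section{Introduction}
Deligne's conjecture \cite{MS}, combined with the formality of the
operad of little disks \cite{T-disk}, turns the Hochschild cochain
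complex $\Cbu(A)$ of an associative algebra $A$ into a homotopy
Gerstenhaber algebra. When $A$ is a regular commutative algebra, its
cohomology is the Gerstenhaber algebra $\Vbu(A)$ of polyvectors.
D. Tamarkin \cite{T}, \cite{Hinich} proved that $\Cbu(A)$ is formal
when $A$ is a polynomial algebra.

In paper \cite{DTT} V. Dolgushev, D. Tamarkin and B. Tsygan connected
$\Cbu(A)$ to $\Vbu(A)$ by a natural chain of quasi-isomorphisms for
every regular $A$. Their chain has four arrows, one of which is a
homotopy morphism. Its analysis uses Lie bialgebras and the
bar--cobar adjunctions for Gerstenhaber algebras, for Lie algebras,
and for commutative algebras with a module. A refinement of this
chain appears in \cite{ENST}.

There are two other approaches. D. Calaque and M. Van den Bergh
\cite{CVdB}, building on work of G. Halbout \cite{Halbout}, globalize
Tamarkin's local morphism by formal geometry. J.P. Pridham \cite{P}
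uses the involution which reverses the arguments of a cochain. He
shows, by obstruction theory and an analysis of derived derivations,
that the filtered deformations of polyvectors which respect this
involution are trivial. His theorem covers many singular and derived
algebras, and it requires the formality of little disks to come from
an even associator.

Here we construct, for an arbitrary choice of that formality, a
natural diagram
$$
\Cbu(A) \ \stackrel{f}{\longleftarrow}\ R\
\stackrel{\pi}{\longrightarrow}\ \Vbu(A)
$$
of strict quasi-isomorphisms. Give a $k$-vector the weight $k$ and
the bracket the weight $-1$. The algebra $R$ is obtained from the
free homotopy Gerstenhaber algebra on functions and derivations by
killing the unwanted cocycles {\it of weight at most one}. The maps
$f$ and $\pi$ send all the added generators to zero. Two things have
to be checked. First, $f$ commutes with the differentials: all terms
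but one vanish because of their degree, and the last one is equal to
its own negative. Second, nothing remains to be killed in higher
weights: this reduces to a retract argument for commutative algebras.

The closest earlier works are \cite{DTT} and \cite{P}. From
\cite{DTT} we take the idea of testing the operations only on
functions and derivations, the use of the flatness of $\Der(A)$ to
control symmetric powers, and the last step, which recognizes a
quasi-isomorphism on generators of the cohomology. The use of weights
together with the involution, and the relevance of resolutions
generated in weights $\le 1$, are due to Pridham \cite{P}. The method
of killing cocycles is J. Tate's \cite{Tate}. What we add is
proposition \ref{mirror}, which removes the evenness assumption, the
elementary criterion of proposition \ref{criterion}, and the strict
diagram to which they lead. No result of \cite{DTT} or \cite{P} is
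used in the proofs.

The rest of this section fixes notation and lists the standard facts
we need. Section 2 computes the operations on $\Cbu(A)$ in weights
$\le 1$. Section 3 contains the main result, theorem \ref{main}. In
section 4 we pass to sheaves, and we recover the theorem of
\cite{DTT} in its literal form, that is, for the particular chain
considered there. Section 5 contains some comments.

\subsection{Notation}
The ground field $\bbK$ has characteristic zero. Differentials have
degree $+1$, the degree of $x$ is $|x|$, and $\Si$ raises degrees by
one. We write $\bbF_{\cO}(X)$ for the free algebra on $X$ over an
operad $\cO$, and $S_E(N)$ for the graded symmetric algebra of a
module $N$ over $E$, omitting $E$ when $E=\bbK$. The operad of
Gerstenhaber algebras without unit is $\Ger$. A morphism of algebras
over an operad is always strict, unless it is called a homotopy
morphism. An element of an operad is often written as its value on
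independent variables of degree $0$.

A {\it weighted} complex has an additional $\bbZ$-grading $w$, the
{\it weight}, which is preserved by the differential and does not
affect signs. The {\it height} of a homogeneous element is
$$
h(x)=w(x)-|x|\,.
$$
Thus the differential lowers height by one. In weighted operads and
algebras weights add under all compositions, and morphisms between
weighted objects preserve weight. We place $\Ger$ in height $0$. So
the product has weight $0$ and the bracket has weight $-1$.

\subsection{Preliminaries}

\subsubsection{The operad $\Hoger$}
Homotopy Gerstenhaber algebras are algebras over the DG operad
$$
\cG=\Hoger=Cobar(\Ger^{\vee})\,.
$$
The operad $\Ger$ is Koszul \cite{GJ}, \cite{Hinich}, which means
that the canonical surjection $\cG\to\Ger$ is a quasi-isomorphism.

As a graded operad $\cG$ is free on generators of arities $n\ge 2$,
and its differential is quadratic. It therefore becomes weighted if
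the generators of arity $n$ are given height $n-2$. Let $\cG_h$ be
the part of height $h$. Then $\cG_0$ is the free operad on a
commutative product and a bracket. The differential maps the ternary
generators isomorphically onto the defining relations of $\Ger$.
These generators are thus spanned by the permutations of three
elements $\mas$, $\mle$, $\mja$ of degrees $-1$, $-2$, $-3$, where
\begin{equation}
\label{ternary}
\begin{array}{l}
d\mas=(x_1x_2)x_3-x_1(x_2x_3)\,,\\[0.2cm]
d\mle=x_1[z,x_2]-[z,x_1x_2]+[z,x_1]x_2\,,
\end{array}
\end{equation}
and $d\mja$ is the Jacobi expression. The space $\cG_1$ is spanned by
composites of one ternary generator with elements of $\cG_0$.

\subsubsection{Hochschild cochains}
For a unital associative algebra $A$ let $(\Cbu(A),\pa)$ be its
normalized Hochschild cochain complex. Consider the DG operad of
multilinear operations defined on $\Cbu(A)$ for all $A$ at once. As
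in section 1 of \cite{MS}, but without the nullary operation, $\Bra$
is the DG suboperad generated by the cup product $P\cup Q$ and the
braces $P\{Q_1,\dots,Q_k\}$, $k\ge1$. If cochains are viewed as
multilinear maps on $\Si^{-1}A$, a brace is the sum, with Koszul
signs, of all order preserving insertions of $Q_1,\dots,Q_k$ into $P$.

By \cite{MS} and \cite{T-disk} there is a quasi-isomorphism of DG
operads
\begin{equation}
\label{phi}
\phi:\cG\to\Bra
\end{equation}
which induces the usual Gerstenhaber algebra structure on Hochschild
cohomology. We fix any such $\phi$. It defines the $\cG$-algebra
structure on $\Cbu(A)$ whose formality is in question.

For commutative $A$ put
$$
\Vbu(A)=S_A(\Si\,\Der(A))\,,\qquad W=A\oplus\Si\,\Der(A)\,.
$$
With the Schouten bracket $\Vbu(A)$ is a Gerstenhaber algebra, and
hence a $\cG$-algebra. We place it in height $0$, so that $W$ is its
part of weight $\le 1$. At the same time $W$ is the space of cocycles
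of degree $\le 1$ in $\Cbu(A)$. There are no nonzero coboundaries in
these degrees.

Here, as in \cite{DTT}, regularity of $A$ enters only through the
following two properties, the second of which is the
Hochschild--Kostant--Rosenberg theorem \cite{HKR}:
\begin{itemize}
\item[(R1)] the $A$-module $\Der(A)$ is flat;
\item[(R2)] the identity of $W$ extends to an isomorphism of
Gerstenhaber algebras $\Vbu(A)\cong H^{\bullet}(\Cbu(A))$.
\end{itemize}
We often abbreviate $\Cbu(A)$ and $\Vbu(A)$ to $C$ and $V$.

\section{The $\Hoger$-algebra structure in low weights}
For any associative algebra $A$ define $\rho:\Cbu(A)\to\Cbu(A^{op})$ by
\begin{equation}
\label{rho}
(\rho P)(a_1,\dots,a_n)=(-1)^{n(n+1)/2}P(a_n,\dots,a_1)\,.
\end{equation}
On multilinear maps on $\Si^{-1}A$ this is $(-1)^n$ times the
reversal of the arguments with its Koszul sign. Reading the
definitions of $\pa$, $\cup$ and the braces from right to left, we
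find that $\rho^2=1$, that $\rho\pa=\pa\rho$, and that
\begin{equation}
\label{rho-op}
\begin{array}{c}
\rho(P\cup Q)=(-1)^{|P||Q|}\,\rho Q\cup\rho P\,,\\[0.2cm]
\rho(P\{Q_1,\dots,Q_k\})=
(-1)^{k+\epsilon}\,(\rho P)\{\rho Q_k,\dots,\rho Q_1\}\,,
\end{array}
\end{equation}
where $\epsilon=\sum_{i<j}(|Q_i|-1)(|Q_j|-1)$ gives the Koszul sign.
(These formulas are known; see \cite{Braun} and lemma 1.21 of
\cite{P-Lag}.) So conjugation by $\rho$ takes each generator of
$\Bra$ to a permutation of itself, up to sign. It therefore defines
an automorphism $q\mapsto\overline q$ of the DG operad $\Bra$ such that
\begin{equation}
\label{bar}
\rho\big(q(P_1,\dots,P_n)\big)=\overline q(\rho P_1,\dots,\rho P_n)\,.
\end{equation}

We have imposed no compatibility between $\phi$ and this
automorphism. The little that we need is automatic:
\begin{pred}
\label{mirror}
If $p\in\cG$ is homogeneous of height $1$, then
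$\overline{\phi(p)}-(-1)^{w(p)}\phi(p)$ is exact in $\Bra$.
\end{pred}
{\bf Proof.} The formula $\psi(p)=(-1)^{w(p)}\overline{\phi(p)}$
defines a second morphism of DG operads $\cG\to\Bra$. The space
$\Bra(2)$ is spanned by the two cup products in degree $0$ and the
two braces in degree $-1$. By (\ref{rho-op}) the map
$q\mapsto\overline q$ transposes the arguments in degree $0$ and is
$-1$ in degree $-1$. Since the product of $\cG$ is commutative,
$\psi$ and $\phi$ agree on both binary generators, and hence on
$\cG_0$.

Consequently $\phi(p)-\psi(p)$ is closed for $p\in\cG_1$. Let
$\theta(p)$ be its class in $H^{\bullet}(\Bra)$, which we identify
with $\Ger$ by means of $\phi$. We must show that the map
$\theta:\cG_1\to\Ger$ is zero. It preserves degrees, and it has two
further properties:
\begin{itemize}
\item[(a)] $\theta$ commutes with permutations and with composition,
on either side, with elements of $\cG_0$. This holds because
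$\psi=\phi$ on $\cG_0$.
\item[(b)] $\theta(p)$ depends only on $dp$. This holds because the
cohomology of $\cG$ lies in height $0$, so that a closed element of
$\cG_1$ is exact.
\end{itemize}
By (a) it is enough to treat the three ternary generators. Since
$\Ger(3)$ vanishes in degree $-3$, we have $\theta(\mja)=0$.

For the other two we apply to operations in $\cG$ or $\Ger$ the
Hochschild formula
\begin{align*}
(\delta q)(x_1,\dots,x_{n+1})={}&x_1\,q(x_2,\dots,x_{n+1})
+\sum_{i=1}^n(-1)^i q(\dots,x_ix_{i+1},\dots)\\
&+(-1)^{n+1}q(x_1,\dots,x_n)\,x_{n+1}\,.
\end{align*}
The variable $z$, if present, is left untouched. The operator
$\delta$ commutes with $d$ and, by (a), with $\theta$.

The associator $\alpha=d\mas$ satisfies the pentagon identity
$\delta\alpha=0$. So $\delta\theta(\mas)=0$ by (b). Write $t_{ij}$
for the product of $[x_i,x_j]$ with all the remaining variables. The
$t_{ij}$ with $i<j$ form a basis of $\Ger(n)$ in degree $-1$. By the
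Leibniz rule, $\delta:\Ger(3)\to\Ger(4)$ acts on them as follows:
$$
\delta t_{12}=t_{12}\,,\qquad \delta t_{13}=-t_{14}\,,\qquad
\delta t_{23}=t_{34}\,.
$$
It is thus injective in this degree, and $\theta(\mas)=0$.

Now put $u(x)=[z,x]$. Then $d\mle=\delta u$ by (\ref{ternary}), and
$d(\delta\mle)=\delta^2u$ expands to
$$
u(\alpha(x_1,x_2,x_3))-\alpha(u(x_1),x_2,x_3)
-\alpha(x_1,u(x_2),x_3)-\alpha(x_1,x_2,u(x_3))\,.
$$
This is also the differential of a signed sum of four composites of
$\mas$ with the bracket, on which $\theta$ vanishes by the previous
step. So $\delta\theta(\mle)=0$ by (b). Again by (b), $\theta(\mle)$
is symmetric in $x_1$ and $x_2$. In degree $-2$ the space $\Ger(3)$
is spanned by $[z,[x_1,x_2]]$, $[x_1,[x_2,z]]$ and $[x_2,[x_1,z]]$,
whose sum is zero. Hence $\theta(\mle)$ is a multiple of
$[z,[x_1,x_2]]$. But in $\Ger(4)$
$$
\delta\,[z,[x_1,x_2]]=[z,x_3]\,[x_1,x_2]-[z,x_1]\,[x_2,x_3]\neq0\,.
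$$
Therefore $\theta(\mle)=0$. $\Box$

\medskip
This determines the values of weight $\le 1$ of all operations on $W$.
\begin{teo}
\label{low}
Let $A$ be a regular commutative algebra. Let $p\in\cG(n)$ and
$v_1,\dots,v_n\in W$ be homogeneous elements with
$$
w:=w(p)+|v_1|+\dots+|v_n|\le1\,.
$$
Then $p(v_1,\dots,v_n)$ is the same element of $W$ whether it is
computed in $\Cbu(A)$ or in $\Vbu(A)$.
\end{teo}
{\bf Proof.} Let $h$ be the height of $p$, and let
$c=\phi(p)(v_1,\dots,v_n)$ be the value in $C$. Its degree is $w-h$.

If $h=0$, then $c$ is a cocycle, and by (R2) its class is the value
in $V$. The two values coincide because there are no coboundaries in
degrees $\le1$.

If $h>0$, the value in $V$ is zero. The degree of $c$ is negative,
and so $c=0$, unless $w=h=1$. In this last case $c\in C^0=A$. Since
$A=A^{op}$, the map $\rho$ acts on $C$, and $\rho v=(-1)^{|v|}v$ for
$v\in W$. An exact operation sends cocycles to a coboundary, which in
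degree $0$ must vanish. Hence (\ref{bar}) and proposition
\ref{mirror} give
$$
c=\rho c=\overline{\phi(p)}(\rho v_1,\dots,\rho v_n)=(-1)^wc=-c\,,
$$
and $c=0$. $\Box$

\section{The formality theorem}
Throughout this section $A$ is regular. We first show that a
resolution of $V$ only has to be built in weights $\le1$.
\begin{pred}
\label{criterion}
Let $G$ be a weighted DG Gerstenhaber algebra which, without its
differential, is free on homogeneous generators of weights $\le1$ and
heights $\ge0$. If a morphism $\pi:G\to V$ is a quasi-isomorphism in
weights $\le1$, then it is a quasi-isomorphism.
\end{pred}
{\bf Proof.} Forget the brackets and adjoin units: put
$E=\bbK\oplus G$, $V^+=\bbK\oplus V$, $A^+=\bbK\oplus A$, and extend
$\pi$ to $E\to V^+$. We have $V^+=S_{A^+}(V^1)$, and by (R1) the
module $V^1$ is flat over $A^+\cong\bbK\times A$. We also have
$E=S(Y)$, where $Y$ is spanned by the iterated brackets of generators
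of $G$. A bracket of $n$ generators has weight at most $n-(n-1)$. So
$Y$ lies in weights $\le1$ and heights $\ge0$.

We first construct a resolution of $V^+$ which maps onto $E$. Let
$E_0$ and $E_1$ be the parts of $E$ of weights $0$ and $1$. By
assumption $E_0\to A^+$ and $E_1\to V^1$ are quasi-isomorphisms.
Choose a semifree resolution $N\to E_1$ of the DG $E_0$-module $E_1$,
with generators of weight $1$ and degrees $\le1$. Consider the maps
$$
N^{\otimes_{E_0}n}\ \longrightarrow\
(A^+\otimes_{E_0}N)^{\otimes_{A^+}n}\ \longrightarrow\
(V^1)^{\otimes_{A^+}n}\,.
$$
The first is a quasi-isomorphism, because tensoring with a semifree
module preserves quasi-isomorphisms. The case $n=1$ now shows that
$A^+\otimes_{E_0}N$ is a free resolution of the flat module $V^1$.
Hence the second map is a quasi-isomorphism for every $n$. Taking
coinvariants of the symmetric groups, we see that the composite
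$$
S_{E_0}(N)\longrightarrow E\stackrel{\pi}{\longrightarrow}V^+
$$
is a quasi-isomorphism. Let $I$ be an acyclic weighted complex with a
surjective chain map to $E$, for instance the shifted cone of the
identity of $E$. Since $H^{\bullet}(S(I))=\bbK$, we obtain a
surjection of DG commutative algebras
$$
g:F=S_{E_0}(N)\otimes S(I)\longrightarrow E
$$
such that $\pi g$ is a quasi-isomorphism. In particular $g$ is a
quasi-isomorphism in weights $\le1$, so $\ker g$ is acyclic in these
weights.

Next we construct a morphism of DG algebras $s:E\to F$ with $gs=1$.
We define it on a homogeneous basis of $Y$ by induction on height.
For a basis element $y$, the element $dy$ is a polynomial in basis
elements of smaller height, so $s(dy)$ is already defined and closed.
Choose a homogeneous $y'$ with $g(y')=y$. Then $s(dy)-dy'$ is a
cocycle of weight $\le1$ in $\ker g$. Write it as $dy''$, with
$y''\in\ker g$ of the same weight and degree as $y$, and set
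$s(y)=y'+y''$.

The existence of $s$ shows that $H^{\bullet}(g)$ is surjective. Since
$H^{\bullet}(\pi)H^{\bullet}(g)$ is bijective, both factors are
bijective. $\Box$

\medskip
We now define a weighted DG $\cG$-algebra
$$
R=\bbF_{\cG}(X)\,,\qquad X=X_0\oplus X_1\oplus X_2\oplus\dots\,,
$$
with $X_h$ in height $h$, together with a morphism $\pi:R\to V$. Put
$X_0=W$, with $d=0$ on $X_0$, and let $\pi|_{X_0}$ be the inclusion.
Suppose that $X_0,\dots,X_h$ have been constructed. Let $Z_h$ be the
span of the homogeneous elements
\begin{equation}
\label{Z}
r\in\bbF_{\cG}(X_0\oplus\dots\oplus X_h)\quad\mbox{with}\quad
h(r)=h\,,\ \ w(r)\le1\,,\ \ dr=0\,,\ \ \pi(r)=0\,.
\end{equation}
Put $X_{h+1}=\Si^{-1}Z_h$, keeping the weights, and set
$$
d(\Si^{-1}r)=r\,,\qquad \pi(\Si^{-1}r)=0\,.
$$
By (\ref{Z}) the identities $d^2=0$ and $\pi d=0$ persist at each step.

No choices were made. The construction $R=R(V)$ makes sense for any
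non-negatively graded Gerstenhaber algebra $V$, with
$W=V^0\oplus V^1$. It is functorial in $V$ and commutes with filtered
colimits.

Finally, let $f:R\to C$ be the morphism of graded $\cG$-algebras
given by the same rule as $\pi$: it is the inclusion on $X_0=W$ and
zero on $X_h$ for $h>0$. We arrive at the diagram
\begin{equation}
\label{roof}
\Cbu(A)\ \stackrel{f}{\longleftarrow}\ R\
\stackrel{\pi}{\longrightarrow}\ \Vbu(A)\,.
\end{equation}

\begin{teo}
\label{main}
Let $A$ be a regular commutative unital algebra over a field of
characteristic zero, and let $\Cbu(A)$ carry the homotopy
Gerstenhaber algebra structure defined by any quasi-isomorphism
(\ref{phi}). Then $f$ and $\pi$ in (\ref{roof}) are strict
quasi-isomorphisms of homotopy Gerstenhaber algebras. The diagram is
natural with respect to morphisms of $\Bra$-algebras
$\Cbu(A)\to\Cbu(A')$, in particular with respect to isomorphisms
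$A\cong A'$.
\end{teo}
{\bf Proof.} {\it The map $\pi$ is a quasi-isomorphism.} An element
of $R$ of height $h$ involves only $X_0,\dots,X_h$. Hence, by
construction, $\ker\pi$ is acyclic in weights $\le1$. Since $\pi$ is
surjective, it is a quasi-isomorphism in these weights.

The differential and the map $\pi$ descend to the quotient
$G=\bbF_{\Ger}(X)$ of $R$. Filter $R$ and $G$ by the sum of the
heights of the elements of $X$ occurring in a monomial. These
increasing filtrations are bounded below and exhaustive, and the
differential of a generator lowers the filtration. So the associated
graded map of $R\to G$ is
$$
\bigoplus_n\cG(n)\otimes_{S_n}X^{\otimes n}\ \longrightarrow\
\bigoplus_n\Ger(n)\otimes_{S_n}X^{\otimes n}\,,
$$
with zero differential on $X$. This is a quasi-isomorphism, and
therefore so is $R\to G$. Proposition \ref{criterion} now applies to
$G\to V$, and shows that $\pi$ is a quasi-isomorphism in all weights.

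{\it The map $f$ commutes with the differentials.} We claim that
$f=\pi$ on the part of $R$ of weight $\le1$, where $\pi$ takes values
in $W\subset C$. Indeed, both maps kill every monomial containing a
generator from some $X_h$ with $h>0$. On the other monomials they
agree by theorem \ref{low}. Every generator $x\in X$ has weight
$\le1$ and satisfies $f(x)\in W$. Therefore
$$
f(dx)=\pi(dx)=0=\pa f(x)\,,
$$
and it follows that $fd=\pa f$ on all of $R$.

{\it The map $f$ is a quasi-isomorphism.} By (R2) we may regard
$H^{\bullet}(f)H^{\bullet}(\pi)^{-1}$ as an endomorphism of the
commutative algebra $V$. It is the identity on $W$, which generates
$V$. So it is the identity.

Naturality follows from the functoriality of $R(V)$ and the formulas
for $f$ and $\pi$ on generators. $\Box$

\section{Generalizations and applications}
The arguments above apply verbatim to any $\rho$-stable DG
$\Bra$-subalgebra $C\subset\Cbu(A)$ with $C^0=A$ commutative,
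provided that (R1) and (R2) hold with $\Cbu(A)$ replaced by $C$ and
$\Der(A)$ by the module of $1$-cocycles of $C$.

Let $\cM$ be a smooth real manifold, a complex manifold, or a smooth
algebraic variety over $\bbK$. Let $\cD^{\bullet}_{\cM}$ be its sheaf
of normalized polydifferential operators and $T_{\cM}$ its tangent
sheaf. The conditions just stated hold for the stalks of
$\cD^{\bullet}_{\cM}$, and in the real case for its global sections
as well. Indeed, the modules of vector fields in question are
projective, and (R2) is the polydifferential
Hochschild--Kostant--Rosenberg theorem \cite{Vey}, \cite{Ye}.

\begin{teo}
\label{sheaf}
There is a canonical diagram
$$
\cD^{\bullet}_{\cM}\ \longleftarrow\ \cR\ \longrightarrow\
\wedge^{\bullet}T_{\cM}
$$
of strict quasi-isomorphisms of sheaves of homotopy Gerstenhaber
algebras. For a real manifold the homotopy Gerstenhaber algebra of
global polydifferential operators is also formal.
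\end{teo}
{\bf Proof.} The second assertion is theorem \ref{main} for global
sections. For the first, let $\cR$ be the sheaf associated with the
presheaf $U\mapsto R(\Gamma(U,\wedge^{\bullet}T_{\cM}))$, and define
$f$ and $\pi$ on generators as before. Since $R$ commutes with
filtered colimits, the stalk of this diagram at a point is the
diagram (\ref{roof}) for the stalk of $\cD^{\bullet}_{\cM}$. Both
compatibility with differentials and the property of being a
quasi-isomorphism can be checked on stalks. $\Box$

\medskip
Theorem 4 of \cite{DTT} states formality in terms of one particular
chain. We show that this form of the result also follows from theorem
\ref{low} and proposition \ref{criterion}. Coalgebras appear only
here, because they occur in the statement.

For a $\cG$-algebra $Q$ let $B(Q)$ be its bar construction. This is
the cofree $\Ger^{\vee}$-coalgebra on $Q$, with the codifferential
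whose projection to $Q$ is given by the differential of $Q$ and the
action of the generators of $\cG$. Up to shifts, $B(Q)$ is spanned by
symmetric products of {\it blocks}, that is, of words in elements of
$Q$ taken modulo shuffles. The cobar construction $\Om$ sends a DG
$\Ger^{\vee}$-coalgebra to the free Gerstenhaber algebra on it, with
the differential induced by the codifferential, the coproduct and the
cobracket.

We use two facts which hold for every Koszul operad (\cite{LV},
sections 11.3 and 11.4). The unit $\chi$ of the bar--cobar adjunction
is a homotopy morphism from $Q$ to $\Om B(Q)$ whose linear part, the
inclusion of $Q$, is a quasi-isomorphism. For a strict algebra $Q$
the counit $\eta:\Om B(Q)\to Q$ is a quasi-isomorphism.

Following \cite{DTT}, let $\Xi$ be spanned by the products of those
blocks whose letters lie in $A$, except possibly for one letter in
$\Der(A)$. There are inclusions of graded coalgebras
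$\sigma:\Xi\to B(C)$ and $\iota:\Xi\to B(V)$.

\begin{cor}[Dolgushev, Tamarkin and Tsygan, \cite{DTT}, theorem 4]
\label{literal}
For a regular algebra $A$ the codifferentials of $B(C)$ and $B(V)$
preserve $\Xi$ and agree on it, and all four arrows in
$$
C\ \stackrel{\chi}{\rightsquigarrow}\ \Om B(C)\
\stackrel{\Om(\sigma)}{\longleftarrow}\ \Om(\Xi)\
\stackrel{\Om(\iota)}{\longrightarrow}\ \Om B(V)\
\stackrel{\eta}{\longrightarrow}\ V
$$
are quasi-isomorphisms.
\end{cor}
{\bf Proof.} Give an element of $B(V)$ with $n$ letters the height
$n-1$. Then $B(V)$ and $\Om B(V)$ are weighted. The weight of a block
is the sum of the degrees of its letters, and a product of blocks of
weights $w_i$ has weight $1+\sum(w_i-1)$. Let $L$ be the span of the
blocks and $L'$ its part of weight $\le1$. Then $\Xi$ is spanned by
products of elements of $L'$, so it lies in weights $\le1$.

The codifferential of $B(V)$ either multiplies adjacent letters of a
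block, or merges two blocks of weights $w$ and $w'$ into a block of
weight $w+w'-1$. So it preserves $\Xi$. By theorem \ref{low}, on
$\Xi$ the two codifferentials have the same projection to
cogenerators. Since $B(C)$ is cofree, $\sigma$ is a chain map.

The free commutative algebras on $L'$ and on $L$ are subcomplexes of
$\Om(\Xi)$ and $\Om B(V)$, respectively. We claim that both
inclusions are quasi-isomorphisms; a cancellation of this kind is
also used in \cite{DTT}. Write elements of the cobar constructions as
products of Lie words in the generators, and filter by the number of
letters minus the number of factors. This number is non-negative. It
is lowered by the codifferential, and by the part of the differential
which turns the cobracket into a product. Only the part which turns
the coproduct into a bracket survives. So the associated graded
complex is the free commutative algebra on the Lie cobar construction
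of the cofree cocommutative coalgebra on $L'$, respectively $L$. The
cohomology of this cobar construction is $L'$, respectively $L$,
because the Lie operad is Koszul \cite{GK}. This proves the claim.

Since $L$ has non-negative weights, the free commutative algebras on
$L'$ and on $L$ coincide in weights $\le1$. Thus $\eta\circ\Om(\iota)$
is a quasi-isomorphism in weights $\le1$, and by proposition
\ref{criterion} in all weights. Hence $\Om(\iota)$ is a
quasi-isomorphism. Finally, $\eta\circ\Om(\iota)$ and $\chi$ identify
$H^{\bullet}(\Om(\sigma))$ with an endomorphism of the algebra $V$
which fixes $W$, that is, with the identity. $\Box$

\section{Concluding remarks}
If $\phi$ satisfies $\overline{\phi(p)}=(-1)^{w(p)}\phi(p)$ for all
$p$, which is the evenness condition in our language, then
proposition \ref{mirror} is vacuous and the proof of theorem
\ref{main} contains no computation beyond (\ref{rho-op}). For general
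$\phi$ the proposition plays the role of the determination of
coefficients in section 2 of \cite{DTT}. It amounts to a vanishing
statement for a very small part of the deformation complex of $\Ger$.
T. Willwacher \cite{W} expressed the cohomology of that complex in
terms of graph cohomology; we have only needed to check arities $3$
and $4$ by hand.

The two hypotheses on $A$ have separate roles. Flatness is used only
in proposition \ref{criterion}. The Hochschild--Kostant--Rosenberg
theorem is needed only to see that $f$ is a quasi-isomorphism, since
theorem \ref{low} uses nothing more than the canonical morphism of
Gerstenhaber algebras $\Vbu(A)\to H^{\bullet}(\Cbu(A))$. Thus, for
every commutative algebra $A$ with $\Der(A)$ flat, the diagram
(\ref{roof}) lifts this morphism to the homotopy category of homotopy
Gerstenhaber algebras.

\end{document}
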